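\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assum}[theo]{Assumption}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{question}[theo]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Sharp criterion for unique Lotka--Volterra steady states and global stability in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusive Lotka--Volterra systems with any number of species, interactions of any sign, and space-dependent growth rates. We determine exactly which interaction matrices $A$ guarantee uniqueness of the coexistence state. On any smooth bounded domain of dimension at least $2$, uniqueness holds for all growth rates if and only if $A$ is invertible and satisfies a cubic analogue of Volterra's dissipativity condition. Under the strict form of this condition, every positive solution of the evolution problem is global and converges to the unique steady state that no absent species can invade. That state is also unique on arbitrary unbounded domains in dimension at most $6$, and this dimension is optimal. For two competitors the criterion reduces to the condition $bc<1$ of He and Ni. For a predator and its prey the threshold is $bc=9+6\sqrt3$. For three competitors, symmetry and positive definiteness of $A$ do not suffice.
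\end{abstract}

\tableofcontents

\section{Introduction and main results}

A basic question about interacting populations is whether the interaction coefficients alone force a single long-run outcome. For well-mixed populations there is a classical answer, going back to Volterra. It suffices that the interaction matrix $A=(a_{ij})$ satisfy, for some weights $\theta_i>0$,
\begin{equation}\label{volterra}
\sum_{i=1}^n\theta_i\,\xi_i\,(A\xi)_i>0\qquad\text{for all }\xi\in\R^n\setminus\{0\}.
\end{equation}
We answer the question for populations diffusing in a heterogeneous habitat. The stationary problem is
\begin{equation}\label{S}
\left\{\begin{array}{ll}
d_i\Delta u_i+u_i\big(r_i(x)-(Au)_i\big)=0, & x\in\Omega,\\[3pt]
\mathcal Bu_i=0, & x\in\partial\Omega,
\end{array}\right.\qquad i=1,\dots,n.
\end{equation}

The case of two competitors was the subject of a conjecture of Lou \cite{Lou}, and was settled by He and Ni \cite{HN}. Their argument uses the order-preserving structure of that system, which is lost with a third competitor or with a predator. In those cases uniqueness and global stability have been understood only under further restrictions, such as one space dimension or bounds on the heterogeneity; see Section~\ref{sec:lit}.

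The following is in force throughout.

\begin{assum}\label{standing}
The set $\Omega\subseteq\R^N$ is non-empty, open and connected, $d_i>0$, $r_i\in L^\infty(\Omega)$, and $A$ is a real $n\times n$ matrix. The boundary condition is of Dirichlet type for all species, or of Neumann type for all species. In the second case $\Omega$ is bounded and smooth.
\end{assum}

Smooth means $C^\infty$. We write $\Hs=H^1_0(\Omega)$ in the Dirichlet case and $\Hs=H^1(\Omega)$ in the Neumann case. A \emph{steady state} is a bounded, non-negative weak solution of \eqref{S}, see Section~\ref{sec:weak}. It is a \emph{coexistence state} if all its components are positive. It is \emph{saturated} if no absent species can invade it, that is, if
\begin{equation}\label{sat}
\int_\Omega d_i|\nabla\zeta|^2-\big(r_i-(Au)_i\big)\zeta^2\ge0\qquad\text{for all }\zeta\in\Hs
\end{equation}
whenever $u_i\equiv0$. In particular, coexistence states are saturated.

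Our criterion replaces the quadratic form in \eqref{volterra} by a cubic one. We set
\begin{equation}\label{gamma}
\Phi_\theta(\xi):=\sum_{i=1}^n\theta_i\,\xi_i|\xi_i|\,(A\xi)_i,\qquad
\gamma(A):=\sup_{\theta\in(0,\infty)^n}\ \min_{\xi\ne0}\ \frac{\Phi_\theta(\xi)}{\sum_i\theta_i|\xi_i|^3}.
\end{equation}

\subsection{Sharp criterion for unique steady states}

\begin{theo}\label{thm:main}
Suppose that $\Omega$ is bounded and smooth. Fix the boundary condition and the diffusion rates $d_1,\dots,d_n$.
\begin{enumerate}
\item[(i)] If $\gamma(A)\ge0$ and $\det A\neq0$, then \eqref{S} has at most one coexistence state, whatever the growth rates $r_i$.
\item[(ii)] If $N\ge2$, and either $\gamma(A)<0$ or $\det A=0$, then there are $r_1,\dots,r_n\in C^\infty(\bar\Omega)$ for which \eqref{S} has at least two coexistence states.
\end{enumerate}
\end{theo}

Thus for $N\ge2$ the class of admissible matrices does not depend on the domain, the boundary condition or the diffusion rates.

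The next result applies to domains with no regularity or boundedness.

\begin{theo}\label{thm:six}
Suppose that $\gamma(A)>0$. Then \eqref{S} has a saturated steady state. It is unique if $\Omega$ is bounded or if $N\le6$.
\end{theo}

\begin{rmk}\label{rmk:seven}
The bound $N\le6$ is optimal for every $A$ with $\gamma(A)>0$. Indeed, for such $A$ each $\xi\neq0$ has an index with $\xi_i(A\xi)_i>0$, so there is $p\in(0,\infty)^n$ with $Ap\in(0,\infty)^n$, see \cite{FP}. For $N\ge7$, Rossi and Tough \cite[Theorem 1.7]{RT} give a bounded smooth function $V$ such that $\Delta v+Vv-v^2=0$ has infinitely many positive bounded solutions on $\R^N$. Each of them gives a coexistence state $u=vp$ for $d_i=(Ap)_i$ and $r_i=d_iV$.
\end{rmk}

\subsection{Long-time behaviour}

We next consider the evolution problem
\begin{equation}\label{E}
\left\{\begin{array}{ll}
\partial_tu_i=d_i\Delta u_i+u_i\big(r_i(x)-(Au)_i\big), & t>0,\ x\in\Omega,\\[3pt]
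\mathcal Bu_i=0, & t>0,\ x\in\partial\Omega.
\end{array}\right.
\end{equation}
Initial data are non-negative and continuous on $\bar\Omega$, and vanish on $\partial\Omega$ in the Dirichlet case.

\begin{theo}\label{thm:evol}
Suppose that $\Omega$ is bounded and smooth, that $r_i\in C^\infty(\bar\Omega)$, and that $\gamma(A)>0$. If no component of the initial datum vanishes identically, then the solution of \eqref{E} is global and bounded. As $t\to+\infty$, it converges uniformly on $\bar\Omega$ to the unique saturated steady state.
\end{theo}

This holds in every dimension and allows mutualistic interactions. By Theorem~\ref{thm:main}, the conclusion is false for suitable growth rates whenever $\gamma(A)<0$ and $N\ge2$.

\subsection{Predator--prey and competition systems}

For two species $\gamma(A)$ can be computed.

\begin{prop}\label{prop:two}
For $b,c>0$,
\[
\gamma\begin{pmatrix}1&b\\c&1\end{pmatrix}=1-\sqrt{bc},\qquad
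\gamma\begin{pmatrix}1&b\\-c&1\end{pmatrix}=1-\sqrt{\frac{bc}{9+6\sqrt3}}.
\]
\end{prop}

The first formula returns the condition of He and Ni. The second gives the following.

\begin{cor}\label{cor:pp}
Let $b,c>0$. On a smooth bounded domain, with Dirichlet or Neumann conditions, consider
\[
\partial_tu=d_1\Delta u+u\big(r_1(x)-u-bv\big),\qquad
\partial_tv=d_2\Delta v+v\big(r_2(x)+cu-v\big).
\]
If $N\ge2$, there is at most one coexistence state for all smooth $r_1,r_2$ if and only if
\[
bc\le9+6\sqrt3=19.39\ldots
\]
If $bc<9+6\sqrt3$ and $N\geq1$, all positive solutions converge to the unique saturated steady state. This is the coexistence state whenever one exists.
\end{cor}

Note that \eqref{volterra} holds here for all $b,c>0$. The restriction $N\ge2$ cannot be removed, because on an interval the coexistence state is unique for all $b,c>0$ \cite{LP2,LM}.

\begin{example}\label{ex:comp}
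Take $n=3k$ competitors with $a_{ii}=1$ and $a_{ij}=\alpha\in(0,1)$ for $i\neq j$. Then $A$ is symmetric and positive definite, so \eqref{volterra} holds. We show in Section~\ref{sec:gamma} that
\[
\gamma(A)>0\ \text{ if }\ \alpha<\frac1{n-1},\qquad \gamma(A)<0\ \text{ if }\ \alpha>\frac{179}{179+7k}.
\]
So weak symmetric competition, which forces uniqueness for two species, does not do so for three. For large $n$, the admissible strength of competition is of order $1/n$.
\end{example}

\begin{rmk}
The uniqueness and convergence statements cover constant growth rates, and hence the classical Dirichlet predator--prey model. The growth rates built for Theorem~\ref{thm:main}(ii) are non-constant in general and may change sign. We make no claim of necessity within smaller classes of growth rates.
\end{rmk}

We leave two points undecided.

\begin{question}
Suppose that $\gamma(A)=0$ and $\det A\ne0$. Does a coexistence state always attract all positive solutions?
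\end{question}

\begin{question}
Which matrices guarantee uniqueness when $N=1$ and $n\ge3$?
\end{question}

\subsection{Overview of the literature}\label{sec:lit}

Without diffusion, condition \eqref{volterra} gives a unique, globally attracting saturated equilibrium; see Goh \cite{Goh} and Takeuchi and Adachi \cite{TA}. Hastings \cite{Ha} showed that global stability of a positive equilibrium survives diffusion when the growth rates are constant and the boundary is reflecting. The steady state is then constant in space, and Volterra's Lyapunov function can simply be integrated over $\Omega$.

For two competitors in a heterogeneous habitat, Lou \cite{Lou} and Lam and Ni \cite{LN} obtained partial results, and He and Ni \cite{HN} described the dynamics completely for $bc\le1$. They proved that for $bc<1$ every coexistence state is linearly stable, using cubic integrals of the eigenfunctions and H\"older's inequality. They then concluded by the theory of monotone systems. Theirs is the closest precedent for the exponent in \eqref{gamma}.

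Ni, Shi and Wang \cite{NSW} treated any number of competitors with a Volterra functional weighted by the steady state. The resulting quadratic form depends on that state, so their conditions restrict the environment as well as the interactions.

For the predator--prey system, existence of coexistence states has been understood since the 1980s, see for instance Blat and Brown \cite{BB}. L\'opez-G\'omez and Pardo proved uniqueness on an interval \cite{LP1,LP2}, and Dancer, L\'opez-G\'omez and Ortega treated radial solutions \cite{DLO}. These proofs count sign changes in one variable. We refer to Du and Shi \cite{DS}, and to the recent account of L\'opez-G\'omez and Mu\~noz-Hern\'andez \cite{LM}, for the history of the uniqueness problem.

Our method comes from the work of Rossi and Tough \cite{RT} on a single Fisher--KPP equation. They observe that the difference of two steady states satisfies an inequality with a non-negative linear part and an absorption term. A ground state substitution, as in Berestycki, Caffarelli and Nirenberg \cite{BCN}, reduces the linear part to a cut-off error that is quadratic in the difference. For the logistic reaction the absorption contributes a cubic term, which controls this error up to dimension $6$.

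We carry this out for each species separately. Steady states of a system are not ordered, so we use signed test functions in the manner of Brezis and Oswald \cite{BO}. The absorption terms then add up to $\Phi_\theta$. We show that the same computation provides a Lyapunov functional, and that the condition it requires is necessary.

Three further ingredients have earlier sources. The number $-\gamma(A)$ is an infimum of weighted $\ell^3$ logarithmic norms of $-A$, and such norms were applied to reaction-diffusion systems by Aminzare and Sontag \cite{AS}. Lemma~\ref{lem:dual} is a cubic version of the alternative of Barker, Berman and Plemmons \cite{BBP} for \eqref{volterra}. The proof of boundedness in Section~\ref{sec:evol} adapts the time-integration method of Kanel', as developed by Fellner, Morgan and Tang \cite{FMT}.

\subsection*{Overview of the paper}

Section~\ref{sec:prelim} collects the algebraic facts about $\gamma(A)$ and constructs saturated steady states. Section~\ref{sec:liou} contains the basic inequality and the uniqueness results. In Section~\ref{sec:nonuniq} we prove that the criterion is necessary, and in Section~\ref{sec:evol} we treat the evolution problem.

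\section{Preliminaries}\label{sec:prelim}

\subsection{Weak solutions}\label{sec:weak}

Let $d>0$ and $h\in L^\infty(\Omega)$. We say that a bounded function $u\ge0$ solves $-d\Delta u=hu$ if $\chi u\in\Hs$ for all $\chi\in C_c^\infty(\R^N)$, and
\[
d\int_\Omega\nabla u\cdot\nabla\zeta=\int_\Omega hu\zeta\qquad\text{for all $\zeta\in\Hs$ with bounded support.}
\]
This includes the boundary condition. Such a function is continuous in $\Omega$. By Harnack's inequality it is either positive or identically zero. If $\Omega$ is bounded and smooth, it belongs to $W^{2,p}(\Omega)$ for all $p<\infty$.

\subsection{The number $\gamma(A)$}\label{sec:gamma}

For $I,J\subseteq\{1,\dots,n\}$ we write $A_{IJ}$ for the corresponding submatrix. Restricting $\xi$ in \eqref{gamma} shows that $\gamma(A_{II})\ge\gamma(A)$. If $D$ is diagonal and invertible, then $\gamma(D^{-1}AD)=\gamma(A)$, as one sees by replacing $\xi$ with $D\xi$ and $\theta_i$ with $\theta_i|D_{ii}|^{-3}$. If $\gamma(A)>0$, we fix $\theta\in(0,\infty)^n$ and $\delta>0$ such that
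\begin{equation}\label{coercive}
\Phi_\theta(\xi)\ge\delta|\xi|^3\qquad\text{for all }\xi\in\R^n.
\end{equation}

\begin{lem}\label{lem:dual}
Let $\kappa\in\R$. Then $\gamma(A)\le\kappa$ if and only if there are vectors $\xi^1,\dots,\xi^m\in\R^n$, not all zero, such that
\begin{equation}\label{dual}
\sum_{p=1}^m\xi^p_i|\xi^p_i|\,(A\xi^p)_i\le\kappa\sum_{p=1}^m|\xi_i^p|^3\qquad\text{for every }i.
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{dual} holds. Multiplying by $\theta_i$ and summing over $i$, we find for each $\theta$ a non-zero $\xi^p$ at which the quotient in \eqref{gamma} is at most $\kappa$.

For the converse, set $q_i(\xi):=\xi_i|\xi_i|(A\xi)_i-\kappa|\xi_i|^3$. Let $K$ be the convex hull of the image of the unit sphere under $q$; it is compact. If $K$ misses $(-\infty,0]^n$, separation gives $\theta\in[0,\infty)^n$ with $\theta\cdot q>0$ on the sphere. This persists when all the $\theta_i$ are slightly increased, so $\gamma(A)>\kappa$. Hence if $\gamma(A)\le\kappa$, some convex combination of values of $q$ lies in $(-\infty,0]^n$. Since $q$ is positively homogeneous, the coefficients can be absorbed into the vectors, which gives \eqref{dual}.
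\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $k=\sqrt{bc}$. After a diagonal conjugation, the off-diagonal entries are $(k,k)$ in the first case and $(k,-k)$ in the second. We take $\theta=(1,1)$ for the lower bounds.

In the first case, $|\xi_1\xi_2|(|\xi_1|+|\xi_2|)\le|\xi_1|^3+|\xi_2|^3$ gives $\gamma\ge1-k$. The single vector $(1,-1)$ in Lemma~\ref{lem:dual} gives the reverse inequality.

In the second case,
\[
\Phi_\theta(\xi)=|\xi_1|^3+|\xi_2|^3+k\,\xi_1\xi_2\big(|\xi_1|-|\xi_2|\big)\ge\Big(1-\frac k{k_*}\Big)\big(|\xi_1|^3+|\xi_2|^3\big),
\]
where
\[
k_*:=\min_{t>1}\frac{t^3+1}{t(t-1)}.
\]
Let $t$ attain this minimum, and take $\xi^1=(t,-1)$ and $\xi^2=(1,t)$. For both values of $i$, the left-hand side of \eqref{dual} equals $t^3+1-kt(t-1)=(1-k/k_*)(t^3+1)$. So $\gamma=1-k/k_*$. Finally, the substitution $s=t+1/t$ gives
\[
k_*^2=\min_{s>2}\frac{(s-1)^2(s+2)}{s-2}=9+6\sqrt3,
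\]
the minimum being attained at $s=1+\sqrt3$.
\end{proof}

In Example~\ref{ex:comp}, the weights $\theta_i=1$ give
\[
\Phi_\theta(\xi)=(1-\alpha)\sum_i|\xi_i|^3+\alpha\Big(\sum_i\xi_i|\xi_i|\Big)\Big(\sum_i\xi_i\Big).
\]
Since $\xi_i^2|\xi_j|\le\frac23|\xi_i|^3+\frac13|\xi_j|^3$, we have $\gamma(A)\ge1-(n-1)\alpha$. If $\xi$ has $k$ entries equal to $5$ and $2k$ entries equal to $-3$, then $\Phi_\theta(\xi)=179k(1-\alpha)-7k^2\alpha$. The $n$ cyclic shifts of this $\xi$ satisfy \eqref{dual} with $\kappa=\Phi_\theta(\xi)/(179k)$. This proves both claims of the example.

\subsection{Existence of saturated steady states}

\begin{prop}\label{prop:exist}
If $\gamma(A)>0$, then \eqref{S} has a saturated steady state.
\end{prop}

\begin{proof}
Suppose first that $\Omega$ is bounded and smooth, and let $\e\in(0,1]$. For $y\in C(\bar\Omega)^n$, set $h_i:=r_i-(Ay^+)_i$. Let $T(y)$ be the solution $z$ of
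\[
(-d_i\Delta+1+h_i^-)z_i=(1+h_i^+)y_i^++\e,\qquad \mathcal Bz_i=0,
\]
where $h_i^\pm\ge0$ are the positive and negative parts of $h_i$. The map $T$ is continuous and compact on $C(\bar\Omega)^n$, and $T(y)$ is positive in $\Omega$.

Suppose that $u=sT(u)$ with $s\in(0,1]$. Then $-d_i\Delta u_i\le h_iu_i+\e$. By \eqref{coercive}, the function $W:=\sum_i\theta_id_iu_i^2$ satisfies
\[
-\tfrac12\Delta W\le\sum_i\theta_i\big(r_iu_i^2+u_i\big)-\delta|u|^3 .
\]
The right-hand side is negative wherever $W$ exceeds a constant $M$ depending only on $A$, the $d_i$ and the $\|r_i\|_\infty$. Testing with $(W-M)^+$ gives $W\le M$. Schaefer's fixed point theorem now yields a positive solution of
\[
-d_i\Delta u_i=u_i\big(r_i-(Au)_i\big)+\e,
\]
bounded independently of $\e$ and $\Omega$. Testing this equation with $\zeta^2/u_i$ gives \eqref{sat} for every $i$. Here $\zeta\in C_c^\infty(\Omega)$ in the Dirichlet case, and $\zeta\in C^\infty(\bar\Omega)$ in the Neumann case.

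In general, apply this with $\e=1/k$ on smooth bounded domains $\Omega_k$ increasing to $\Omega$, taking $\Omega_k=\Omega$ in the Neumann case. Extend the solutions $u^k$ by zero. By Caccioppoli's inequality, $\chi u_i^k$ is bounded in $\Hs$ for each $\chi\in C_c^\infty(\R^N)$. A subsequence therefore converges, locally weakly in $H^1$ and almost everywhere, to a steady state. Inequality \eqref{sat} passes to the limit for smooth $\zeta$ as above, and extends to $\Hs$ by density.
\end{proof}

\section{Liouville results}\label{sec:liou}

The following inequality concerns a single species. No ordering of the two solutions is assumed.

\begin{lem}\label{lem:key}
Let $u$ and $\tilde u$ solve $-d\Delta u=hu$ and $-d\Delta\tilde u=\tilde h\tilde u$, in the sense of Section~\ref{sec:weak}. If $u\equiv0$, suppose that $\int d|\nabla\zeta|^2-h\zeta^2\ge0$ for all $\zeta\in\Hs$, and likewise for $\tilde u$ and $\tilde h$. Set $w:=u-\tilde u$. Then, for every non-negative $\chi\in C_c^\infty(\R^N)$,
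\begin{equation}\label{key1}
\int_\Omega\chi^6\,w|w|\,(\tilde h-h)\le9d\int_\Omega\chi^4|\nabla\chi|^2w^2.
\end{equation}
If $\Omega$ is bounded and both solutions are positive, then
\begin{equation}\label{key2}
d\int_\Omega|w|(u+\tilde u)\Big|\nabla\log\frac u{\tilde u}\Big|^2+\int_\Omega w|w|\,(\tilde h-h)\le0.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that both solutions are positive. For $\e>0$, set
\[
U:=u+\e,\quad\tilde U:=\tilde u+\e,\quad p:=\nabla\log U,\quad\tilde p:=\nabla\log\tilde U,\quad F:=\chi^6w|w|.
\]
The functions $F/U$ and $F/\tilde U$ belong to $\Hs$. Indeed, each is $\chi^6$ times a $C^1$ function of $(u,\tilde u)$ that vanishes at $(0,0)$. We test the first equation with $F/U$, the second with $F/\tilde U$, and subtract:
\[
d\int_\Omega(p-\tilde p)\cdot\big(\nabla F-F(p+\tilde p)\big)=\int_\Omega F\Big(h\frac uU-\tilde h\frac{\tilde u}{\tilde U}\Big).
\]
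Since $w=U-\tilde U$ and $\nabla w=Up-\tilde U\tilde p$, we have
\[
\nabla(w|w|)-w|w|(p+\tilde p)=|w|(U+\tilde U)(p-\tilde p).
\]
Therefore
\begin{equation}\label{identity}
d\int_\Omega\Big(\chi^6|w|(U+\tilde U)|p-\tilde p|^2+6\chi^5w|w|\,\nabla\chi\cdot(p-\tilde p)\Big)=\int_\Omega F\Big(h\frac uU-\tilde h\frac{\tilde u}{\tilde U}\Big).
\end{equation}
As $\e\to0$, the right-hand side tends to $\int F(h-\tilde h)$ by dominated convergence. By Young's inequality, the integrand on the left is at least
\[
-9\chi^4|\nabla\chi|^2\frac{|w|^3}{U+\tilde U}\ge-9\chi^4|\nabla\chi|^2w^2.
\]
This proves \eqref{key1}. If $\Omega$ is bounded, taking $\chi\equiv1$ on $\Omega$ in \eqref{identity} and using Fatou's lemma gives \eqref{key2}.

In the remaining case we may assume, by symmetry, that $\tilde u\equiv0$. Testing the equation for $u$ with $\chi^6u$, and using the hypothesis with $\zeta=\chi^3u$, we obtain
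\[
\int_\Omega\chi^6u^2\tilde h\le d\int_\Omega|\nabla(\chi^3u)|^2=\int_\Omega\chi^6u^2h+9d\int_\Omega\chi^4|\nabla\chi|^2u^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:six}}

Existence is Proposition~\ref{prop:exist}. Let $u$ and $\tilde u$ be saturated steady states, and let $w=u-\tilde u$. Lemma~\ref{lem:key} applies to each species, with $\tilde h-h=(Aw)_i$. We multiply \eqref{key1} by $\theta_i$, sum over $i$, and use \eqref{coercive} and H\"older's inequality:
\[
\delta\int_\Omega\chi^6|w|^3\le C\int_\Omega\chi^4|\nabla\chi|^2|w|^2\le C\Big(\int_\Omega\chi^6|w|^3\Big)^{\frac23}\Big(\int_\Omega|\nabla\chi|^6\Big)^{\frac13}.
\]
Hence
\begin{equation}\label{cap}
\int_\Omega\chi^6|w|^3\le C\int_\Omega|\nabla\chi|^6,
\end{equation}
with $C$ independent of $\chi$. If $\Omega$ is bounded, the choice $\chi\equiv1$ on $\Omega$ gives $w\equiv0$.

If $N\le6$, we take $\chi(x)=\chi_0(\log|x|/\log R)$. Here $\chi_0\ge0$ is smooth, equal to $1$ on $(-\infty,1]$ and equal to $0$ on $[2,\infty)$. Then $\chi=1$ on $B(0,R)$, and the right-hand side of \eqref{cap} is at most
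\[
\frac{C}{(\log R)^{6}}\int_R^{R^2}\rho^{N-7}\,d\rho\le\frac C{(\log R)^5}.
\]
Letting $R\to\infty$ gives $w\equiv0$.\qed

\subsection{Proof of Theorem \ref{thm:main}(i)}

We argue by induction on $n$. Take a maximising sequence in \eqref{gamma}, normalised by $\sum_i\theta_i=1$. A limit point gives a non-zero $\theta\in[0,\infty)^n$ with $\Phi_\theta\ge0$ on $\R^n$. Let $I=\{i:\theta_i>0\}$, and let $J$ be its complement, which is empty if $n=1$.

Let $i\in I$ and $j\in J$. Evaluating $\Phi_\theta$ at the vector with $\xi_i=1$, $\xi_j=s$ and all other entries zero gives $a_{ii}+sa_{ij}\ge0$ for all $s\in\R$. Thus $A_{IJ}=0$. It follows that $A_{II}$ is invertible, and so is $A_{JJ}$ if $J\ne\emptyset$.

Let $u$ and $\tilde u$ be coexistence states, and let $w=u-\tilde u$. Summing \eqref{key2} with the weights $\theta_i$, we get
\[
\sum_{i\in I}\theta_id_i\int_\Omega|w_i|(u_i+\tilde u_i)\Big|\nabla\log\frac{u_i}{\tilde u_i}\Big|^2+\int_\Omega\Phi_\theta(w)\le0 .
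\]
So, for $i\in I$, the gradient of $\log(u_i/\tilde u_i)$ vanishes almost everywhere on $\{w_i\neq0\}$. It also vanishes almost everywhere on $\{w_i=0\}$, which is a level set. Hence $u_i/\tilde u_i$ is constant, and comparing the two equations gives $(Aw)_i=0$. Thus $A_{II}w_I=0$, and so $w_I=0$.

If $J\neq\emptyset$, then $u_J$ and $\tilde u_J$ are coexistence states for the matrix $A_{JJ}$ and the growth rates $r_J-A_{JI}u_I$. Since $\gamma(A_{JJ})\ge0$, they coincide by the induction hypothesis.\qed

\section{Non-uniqueness when the criterion fails}\label{sec:nonuniq}

Here we prove Theorem~\ref{thm:main}(ii). Let $\lambda_1<\lambda_2$ be the first two eigenvalues of $-\Delta$ in $\Omega$ with the given boundary condition, and let $\varphi>0$ be a first eigenfunction.

Suppose that $A\xi=0$ for some $\xi\ne0$. Choose $p\in\R^n$ such that $p$ and $p+\xi$ have positive entries. Then $\varphi p$ and $\varphi(p+\xi)$ are both coexistence states for $r_i=d_i\lambda_1+(Ap)_i\varphi$. From now on we therefore assume that
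\[
\det A\neq0,\qquad\gamma(A)<0,\qquad N\ge2.
\]
The proof has five steps.
\begin{enumerate}
\item From the vectors of Lemma~\ref{lem:dual} we form two matrices, one invertible and the other with a negative principal minor.
\item We show that, if uniqueness always holds, then all non-degenerate states in a large class have the same fixed point index.
\item We use the vectors to lay out a habitat for each species, consisting of one or two pieces.
\item We construct states concentrated on these habitats, whose linearisations become finite-dimensional in the limit.
\item We compute the index and find that it takes both signs.
\end{enumerate}

\subsubsection*{Step 1}

Given $\xi^1,\dots,\xi^m\in\R^n$, we define
\[
M^+_{ij}:=a_{ij}\sum_p|\xi_i^p|^2|\xi_j^p|,\qquad M^-_{ij}:=a_{ij}\sum_p\xi_i^p|\xi_i^p|\,\xi_j^p.
\]
We claim that the vectors, and a non-empty set $I_*\subseteq\{1,\dots,n\}$, can be chosen so that
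\begin{equation}\label{minor}
\det M^+\ne0,\qquad\det M^-_{I_*I_*}<0,\qquad\xi_i^p\ne0\ \text{ for all }i,p.
\end{equation}

Start with vectors satisfying \eqref{dual} for $\kappa=\gamma(A)<0$. Let $J$ be the set of indices $i$ such that $\xi_i^p\neq0$ for some $p$. For $i\in J$, \eqref{dual} shows that $\kappa_i:=-\sum_{j\in J}M^-_{ij}$ is positive. The matrix $M^-_{JJ}+\operatorname{diag}(\kappa_i)$ has zero row sums, so
\[
0=\det\big(M^-_{JJ}+\operatorname{diag}(\kappa_i)\big)=\sum_{I\subseteq J}\det M^-_{II}\prod_{i\in J\setminus I}\kappa_i .
\]
The term with $I=\emptyset$ is positive. Hence $\det M^-_{I_*I_*}<0$ for some non-empty $I_*$.

Now append the vector $(s,\dots,s)$, with $s>0$. This adds $s^3A$ to both matrices. Since $\det A\ne0$, the polynomial $\det(M^++s^3A)$ is not identically zero. So the first two conditions in \eqref{minor} hold for all small $s$. A small perturbation of the vectors then gives the third.

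\subsubsection*{Step 2}

Call $u=(u_1,\dots,u_n)$ a \emph{profile} if each $u_i/\varphi$ is smooth and positive in $\Omega$, and constant near $\partial\Omega$. A profile is a coexistence state for the growth rates
\[
r_i[u]:=(Au)_i-d_i\frac{\Delta u_i}{u_i}\in C^\infty(\bar\Omega).
\]
The linearisation at $u$, with the given boundary condition, is
\[
(\mathcal Ly)_i:=L_iy_i+u_i(Ay)_i,\qquad L_i:=-d_i\Delta+d_i\frac{\Delta u_i}{u_i}.
\]
By the ground state substitution, the quadratic form of $L_i$ on $\Hs$ is
\begin{equation}\label{form}
d_i\int_\Omega u_i^2\,|\nabla(y/u_i)|^2\ge0.
\end{equation}

Let $K$ be a compact operator with $\mathrm{Id}-K$ invertible. We write $\sgn(\mathrm{Id}-K)=\pm1$ for the Leray--Schauder degree of $\mathrm{Id}-K$ on a ball centred at $0$. We use three standard facts \cite[Chapter 2]{De}.
\begin{itemize}
\item The sign equals $(-1)^\beta$, where $\beta$ is the total algebraic multiplicity of the real eigenvalues of $K$ larger than $1$.
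\item It is constant along norm-continuous paths of such operators.
\item If $K$ takes values in a finite-dimensional space $E$, it is the sign of the determinant of $(\mathrm{Id}-K)|_E$.
\end{itemize}

Let $\Lambda:=\operatorname{diag}(1-d_i\Delta)$, with the given boundary condition. If $\mathcal L$ is invertible, we call $u$ \emph{non-degenerate} and set
\[
\operatorname{ind}(u):=\sgn(\Lambda^{-1}\mathcal L),\qquad\text{computed in }L^2(\Omega)^n.
\]

\begin{lem}\label{lem:index}
If two non-degenerate profiles have different indices, then \eqref{S} has two coexistence states for some smooth growth rates.
\end{lem}

\begin{proof}
Let $u^0,u^1$ be these profiles. Then $u^s:=(1-s)u^0+su^1$ is a profile for each $s\in[0,1]$. Let $Y=C^1(\bar\Omega)^n$, restricted in the Dirichlet case to functions vanishing on $\partial\Omega$. Consider on $Y$ the continuous family of compact maps
\[
T_s(y)_i:=(1-d_i\Delta)^{-1}\Big(y_i+y_i\big(r_i[u^s]-(Ay)_i\big)\Big),
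\]
for which $T_s(u^s)=u^s$. By Hopf's lemma, there is $\rho>0$ such that, for all $s$, the closed ball of $Y$ with centre $u^s$ and radius $\rho$ consists of functions positive in $\Omega$.

Suppose that, for every $s$, the only coexistence state for $r[u^s]$ is $u^s$. Then $T_s$ has no other fixed point in this ball, so the degree of $\mathrm{Id}-T_s$ on the ball does not depend on $s$. For $s=0,1$, the derivative of $\mathrm{Id}-T_s$ at $u^s$ is $\Lambda^{-1}\mathcal L$. By elliptic regularity, the number $\beta$ for this operator is the same in $Y$ as in $L^2(\Omega)^n$. The degree is therefore $\operatorname{ind}(u^s)$ for $s=0,1$, which is a contradiction.
\end{proof}

\subsubsection*{Step 3}

Inside a ball compactly contained in $\Omega$, we place $2m$ disjoint congruent closed cubes $Q_1^\pm,\dots,Q_m^\pm$ in a row along the $x_1$-axis. We call them rooms. Define $X:\Omega\to\R^n$ by $X=\pm\xi^p$ on $Q_p^\pm$, and $X=0$ outside the rooms. Fix positive functions $\psi_i\in C^\infty(\bar\Omega)$ that agree with $|X_i|$ on the rooms.

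Let $I$ be either $\emptyset$ or $I_*$. We define an open habitat $\omega_i\subset\subset\Omega$ for each species.
\begin{itemize}
\item If $i\in I$, we join the rooms where $X_i>0$, by thin corridors, to a thin bar above the row. This gives a connected set $\omega_i^+$. We join the rooms where $X_i<0$ to a thin bar below the row, which gives $\omega_i^-$. These two sets have disjoint closures, and we set $\omega_i:=\omega_i^+\cup\omega_i^-$.
\item If $i\notin I$, we join all the rooms to a single bar, so that $\omega_i$ is connected.
\end{itemize}
This is the step that requires $N\ge2$. Each component of $\omega_i$ is a finite connected union of open boxes, so it satisfies the Poincar\'e inequality.

Set
\[
e_i:=\psi_i\one_{\omega_i}\quad(1\le i\le n),\qquad f_i:=\psi_i\big(\one_{\omega_i^+}-\one_{\omega_i^-}\big)\quad(i\in I).
\]
Let $P_i$ be the orthogonal projection of $L^2(\Omega)$ onto the span of $e_i$ and, if $i\in I$, of $f_i$. Let $P:=\operatorname{diag}(P_i)$, and let $E\subset L^2(\Omega)^n$ be its range. On $E$ we consider the bilinear form
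\[
B(y,z):=\sum_{i,j}a_{ij}\int_\Omega y_i\,e_i\,z_j .
\]

As the corridors and bars become thin, $e_i\to|X_i|$ and $f_i\to X_i$ in $L^3$. The integrals $\int X_i^2X_j$ and $\int X_i|X_i||X_j|$ vanish, because the contributions of $Q_p^+$ and $Q_p^-$ cancel. The matrix of $B$ in the basis formed by the $e_i$ and $f_i$ therefore converges to
\[
2|Q_1^+|\begin{pmatrix}M^+&0\\0&M^-_{II}\end{pmatrix},
\]
where the second block is absent if $I=\emptyset$. By \eqref{minor}, we can fix the thickness so small that the determinant of $B$ is non-zero and
\begin{equation}\label{signB}
\sgn\det B=\begin{cases}\phantom{-}\sgn\det M^+&\text{if }I=\emptyset,\\-\sgn\det M^+&\text{if }I=I_*.\end{cases}
\end{equation}

\subsubsection*{Step 4}

For small $\e>0$, choose $\eta_i\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\omega_i$. We require that its support lie within distance $\e$ of $\omega_i$, and that $Z_i:=\operatorname{supp}\eta_i\setminus\omega_i$ have measure at most $\e^{2N}$. Set
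\[
\phi_i^\e:=\eta_i\psi_i+(1-\eta_i)\,\e\varphi,\qquad u^\e:=\e\phi^\e .
\]
Then $u^\e$ is a profile. Moreover $\e\varphi\le\phi_i^\e\le C$, and $\phi_i^\e\to e_i$ almost everywhere as $\e\to0$. Let $L_i$ be the operators associated with $u^\e$ in Step 2, and set $G_i^\e:=\e(L_i+\e)^{-1}$.

\begin{lem}\label{lem:res}
As $\e\to0$, $G_i^\e\to P_i$ in operator norm on $L^2(\Omega)$.
\end{lem}

\begin{proof}
We drop the index $i$, write $\phi=\phi^\e$, and denote by $\mathcal E$ the form \eqref{form}. This form is unchanged when $u^\e$ is replaced by $\phi$. Let $\|g\|_2\le1$, and set $y:=G^\e g$ and $U:=y/\phi$. All estimates below are uniform in $g$. From $Ly=\e(g-y)$ we get
\[
\|y\|_2\le1,\qquad\mathcal E(y)=d\int_\Omega\phi^2|\nabla U|^2\le\e.
\]

On $\omega$ we have $\phi=\psi$. By the Poincar\'e inequality on each component, $y\one_\omega$ is within $C\sqrt\e$ of the range of $P$ in $L^2$.

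Next, $\phi\ge\e\varphi$ gives $\int\varphi^2|\nabla U|^2\le C/\e$. Since $\varphi U\in\Hs$, the spectral gap of $-\Delta$ gives
\[
(\lambda_2-\lambda_1)\min_{a\in\R}\int_\Omega\varphi^2(U-a)^2\le\int_\Omega\varphi^2|\nabla U|^2 .
\]
Together with $\int_\omega U^2\le C$, this yields $\int_\Omega\varphi^2U^2\le C/\e$. Outside $\omega\cup Z$ we have $y=\e\varphi U$, so the integral of $y^2$ over that region is at most $C\e$.

The same two bounds give $\|U\|^2_{H^1(\Omega')}\le C/\e$, where $\Omega'\subset\subset\Omega$ is a fixed smooth domain containing $Z$. By the H\"older and Sobolev inequalities,
\[
\int_Zy^2\le C|Z|^{1/N}\|U\|^2_{L^{2N/(N-1)}(\Omega')}\le C\e.
\]
Altogether, $\|y-Py\|_2\to0$.

It remains to show that $\|Py-Pg\|_2\to0$. Let $\omega'$ be a component of $\omega$. Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{\omega'}$, and equal to $0$ near the closure of the other component if there is one. Then $\phi\zeta\to\psi\one_{\omega'}$ in $L^2$. For small $\e$ we have $\phi=\e\varphi$ on the support of $\nabla\zeta$, so $\mathcal E(\phi\zeta)\le C\e^2$. Consequently,
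\[
\Big|\int_\Omega(g-y)\phi\zeta\Big|=\frac1\e|\mathcal E(y,\phi\zeta)|\le\frac1\e\,\mathcal E(y)^{\frac12}\mathcal E(\phi\zeta)^{\frac12}\le C\sqrt\e .
\]
The functions $\psi\one_{\omega'}$ span the range of $P$, so the lemma follows.
\end{proof}

\subsubsection*{Step 5}

Write $L$, $G^\e$, $\phi^\e$ and $e$ for the diagonal operators with the corresponding entries. The linearisation at $u^\e$ is $\mathcal L=L+\e\phi^\e A$, and so
\begin{equation}\label{limit}
(L+\e)^{-1}\mathcal L=\mathrm{Id}-G^\e+G^\e\phi^\e A\ \longrightarrow\ \mathrm{Id}-P+PeA
\end{equation}
in operator norm. Here we have used Lemma~\ref{lem:res}. We have also used $\|P(\phi^\e-e)\|=\|(\phi^\e-e)P\|\to0$, which holds because $E$ is finite-dimensional and $\phi^\e\to e$ boundedly almost everywhere.

The limit in \eqref{limit} differs from the identity by an operator with values in $E$. Its restriction to $E$ is the operator representing $B$. It is therefore invertible, with sign equal to $\sgn\det B$. Hence, for small $\e$, the profile $u^\e$ is non-degenerate and $\sgn((L+\e)^{-1}\mathcal L)=\sgn\det B$.

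Fix such an $\e$. For $s\in[0,1]$, the operator $\Lambda_s:=(1-s)\Lambda+s(L+\e)$ is positive definite, and it differs from $\mathcal L$ by a bounded multiplication operator. So $\Lambda_s^{-1}\mathcal L$ is a continuous path of invertible compact perturbations of the identity. Comparing its endpoints, we obtain
\[
\operatorname{ind}(u^\e)=\sgn\det B.
\]
By \eqref{signB}, the choices $I=\emptyset$ and $I=I_*$ give profiles of opposite index. Lemma~\ref{lem:index} now completes the proof of Theorem~\ref{thm:main}(ii).\qed

\section{Proof of the results for the evolution problem}\label{sec:evol}

We work under the hypotheses of Theorem~\ref{thm:evol}, with $\theta$ and $\delta$ as in \eqref{coercive}. Standard parabolic theory gives a solution $u$ on a maximal interval $[0,T)$. It is smooth on $(0,T)\times\bar\Omega$ and positive in $(0,T)\times\Omega$, and $T=\infty$ if $u$ is bounded.

\begin{lem}\label{lem:bdd}
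The solution is global and bounded.
\end{lem}

\begin{proof}
Let $\bar d:=\max_id_i$, and let $H_s$ be the heat semigroup with the given boundary condition. It is positive and contractive on $L^\infty(\Omega)$. It is also analytic there \cite[Chapter 3]{Lu}, so that
\begin{equation}\label{analytic}
\|\Delta H_sg\|_\infty\le Cs^{-1}\|g\|_\infty\qquad\text{for }0<s\le\bar d.
\end{equation}
Set $Z:=\sum_i\theta_iu_i^2$ and $W:=\sum_i\theta_id_iu_i^2$. Then $W\le\bar dZ$ and $\mathcal BW=0$. By \eqref{coercive},
\[
\partial_tZ-\Delta W\le CZ-cZ^{3/2}\qquad\text{for some }c>0.
\]

Fix $\tau\in(0,1)$ with $2\tau<T$. The constants below may depend on $\tau$, but not on the times $t_0$ and $t$. Let $t_0\in(0,T-\tau)$. For $s\in[0,\tau]$, evaluating $Z$ and $W$ at time $t_0+s$, we have
\[
\partial_s(s^3Z)-\Delta(s^3W)\le(3+C)s^2Z-c(s^2Z)^{3/2}\le C.
\]
Integrating in $s$, and setting $\hat W(s):=\int_0^s\sigma^3W(t_0+\sigma)\,d\sigma$, we get
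\begin{equation}\label{integrated}
s^3Z(t_0+s)\le C+\Delta\hat W(s).
\end{equation}
Since $\partial_s\hat W\le\bar d\,s^3Z$, it follows that $\partial_s\hat W-\bar d\Delta\hat W\le C$. Also $\hat W(0)=0$ and $\mathcal B\hat W=0$. The maximum principle gives $0\le\hat W\le C$.

We now take $s=\tau$ in \eqref{integrated}, apply the heat semigroup, and use \eqref{analytic}. This gives
\begin{equation}\label{smoothed}
H_s\big(|u(t)|^2\big)\le C/s\qquad\text{for }\tau<t<T,\quad0<s\le\bar d.
\end{equation}
For $t\in(2\tau,T)$, let $M(t):=2+\sup_{t'\le t}\|u(t')\|_\infty$. The reaction terms are at most $C(1+|u|^2)$. Duhamel's formula and \eqref{smoothed} therefore yield
\begin{align*}
u_i(t)&\le H_{d_i\tau}u_i(t-\tau)+C\int_0^\tau H_{d_is}\big(1+|u(t-s)|^2\big)\,ds\\
&\le C+C\int_0^\tau\min\big(M(t)^2,s^{-1}\big)\,ds\le C+C\log M(t).
\end{align*}
As $M$ is non-decreasing and $u$ is bounded on $[0,2\tau]$, we conclude that $M(t)\le C+C\log M(t)$. Hence $M$ is bounded.
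\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:evol}]
Let $u^*$ be the saturated steady state given by Theorem~\ref{thm:six}, and let $w:=u-u^*$. For $s>0$ and $s_*\ge0$, set
\[
\Gamma(s,s_*):=\int_{s_*}^s\frac{(\sigma-s_*)|\sigma-s_*|}{\sigma}\,d\sigma\ \ge0.
\]
Our Lyapunov functional is
\[
\mathcal V(t):=\sum_i\theta_i\int_\Omega\Gamma\big(u_i(t,x),u_i^*(x)\big)\,dx.
\]

On compact subintervals of $(0,\infty)$, the quotients $u_i^*/u_i$ and $\partial_tu_i/u_i$ are bounded. In the Neumann case this holds because $u_i>0$ on $\bar\Omega$. In the Dirichlet case the numerators are smooth and vanish on $\partial\Omega$, while by Hopf's lemma $u_i$ is bounded below by a multiple of the distance to $\partial\Omega$. So $\mathcal V$ is finite and differentiable for $t>0$, with
\[
\mathcal V'=\sum_i\theta_i\int_\Omega w_i|w_i|\,\frac{\partial_tu_i}{u_i}.
\]

At a fixed time we apply \eqref{key1} to $u_i$ and $u_i^*$, with $\chi\equiv1$ on $\Omega$ and
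\[
h=r_i-(Au)_i-\frac{\partial_tu_i}{u_i},\qquad\tilde h=r_i-(Au^*)_i .
\]
If $u_i^*\equiv0$, the hypothesis of Lemma~\ref{lem:key} is exactly \eqref{sat}. Multiplying by $\theta_i$ and summing, we obtain
\[
\mathcal V'(t)\le-\int_\Omega\Phi_\theta(w)\le-\delta\int_\Omega|w|^3 .
\]
Since $\mathcal V\ge0$, the function $|w|^3$ is integrable on $[1,\infty)\times\Omega$. By Lemma~\ref{lem:bdd} and parabolic estimates, $w$ is uniformly H\"older continuous on $[1,\infty)\times\bar\Omega$. Hence $w(t,\cdot)\to0$ uniformly as $t\to+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pp}]
Here $\det A=1+bc\ne0$. The result follows from Proposition~\ref{prop:two} and Theorems~\ref{thm:main} and~\ref{thm:evol}.
\end{proof}

\end{document}
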